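\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{assumption}{Assumptions}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title[Becker-D\"oring fluctuations with unbounded rates]{A functional central limit theorem for the Becker-D\"oring model with unbounded rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved a functional central limit theorem for the stochastic Becker-D\"oring model with bounded rates. We prove it for all aggregation rates $a_k=O(k)$ and all fragmentation rates under a second moment condition, and we show that this condition is optimal. For the rates of Lauren\c{c}ot and Mischler, finite mass suffices. For Poisson or purely monomeric initial states we also give a criterion with no growth condition on the rates. When $\min(a_k,b_{k+1})=O(k)$, it shows that the central limit theorem holds exactly as long as the second moment stays bounded. The proofs compare the model with a system of independent polymers, whose fluctuations are controlled by $p$-variation estimates.
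\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In many polymerization processes a cluster gains or loses one monomer at a time, at rates which increase with its size. Kinetic equations describe the average behavior of a large system of this kind. This paper is about the random deviations from that behavior.

\subsection*{The Becker-D\"oring model}
Clusters of size $1$ are called monomers, and the others polymers. Given non-negative rates $(a_k)_{k\ge1}$ and $(b_k)_{k\ge2}$, the reactions are
\[
(1)+(k)\xrightleftharpoons[b_{k+1}]{\,a_k\,}(k+1),\qquad k\ge1.
\]
Let $(e_k)$ be the unit sequences and $\nu_k=e_{k+1}-e_k-e_1$. The equations for the concentrations $c=(c_k)$ are
\begin{equation}\tag{BD}
c(t)=c(0)+\sum_{k\ge1}\nu_k\int_0^tJ_k(c(s))\diff s,\qquad J_k(c)=a_kc_1c_k-b_{k+1}c_{k+1}.
\end{equation}
Two well-posedness results are classical, see also \cite[Theorem~1]{HYsurvey}. By Ball, Carr and Penrose~\cite{BCP}, there is a unique global solution if $a_k=O(k)$ and $\sum k^2c_k(0)<\infty$. By Lauren\c{c}ot and Mischler~\cite[Theorem~2.1]{LM}, the same holds if $\sum kc_k(0)<\infty$ and
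\begin{equation}\label{LM}
\sup_k\,(a_{k+1}-a_k)<\infty,\qquad \sup_k\,(b_k-b_{k+1})<\infty.
\end{equation}
The usual rates of nucleation theory, $a_k=k^\alpha$ and $b_k=a_k(z_s+qk^{-\gamma})$ with $0<\alpha,\gamma<1$, satisfy~\eqref{LM} and are unbounded.

\subsection*{The stochastic Becker-D\"oring model}
Let $X^N_k(t)$ be the number of clusters of size $k$ in a volume $N$. The Markov process $X^N$ has the transitions
\begin{equation}\label{rates}
\begin{cases}
x\to x+\nu_k&\text{at rate } a_kx_1(x_k-\ind{k=1})/N,\\
x\to x-\nu_k&\text{at rate } b_{k+1}x_{k+1}.
\end{cases}
\end{equation}
Its mass $\sum kX^N_k$ is finite and conserved, so it does not explode. We study
\begin{equation}\label{Wn}
W^N(t)=\frac{X^N(t)-Nc^N(t)}{\sqrt N},
\end{equation}
where the $c^N$ are deterministic solutions of (BD) converging to a solution $c$. One may take $c^N=c$. For deterministic initial states one may also take $c^N(0)=X^N(0)/N$, which removes any need for a rate of convergence at time $0$.

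\subsection*{The Main Contributions}
Put $\Gamma_k(c)=a_kc_1c_k+b_{k+1}c_{k+1}$. For bounded rates, Sun~\cite{Sun} proved that $W^N$ converges, in a weighted space $L_2(w)$, to the solution of
\begin{equation}\label{sde}
W(t)=W(0)+\sum_{k\ge1}\nu_k\left(\int_0^tDJ_k(c(s))\cdot W(s)\diff s+\int_0^t\sqrt{\Gamma_k(c(s))}\diff\beta_k(s)\right),
\end{equation}
where the $\beta_k$ are independent Brownian motions. The proof uses the boundedness of the drift operator, and it is observed in \cite[Section~3.1]{Sun} that this fails in every weighted $L_2$ space as soon as the rates are unbounded.

We prove that \eqref{sde} is well posed, and that $W^N$ converges to its solution on $[0,T]$, in the following situations. They are stated here for $w\equiv1$. See Theorem~\ref{fclt} for general weights and for the precise hypotheses.
\begin{enumerate}[\quad 1.]
\item $a_k=O(k)$, the $b_k$ are arbitrary, and the initial second moments converge.
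\item Condition~\eqref{LM} holds and the initial masses converge.
\item The rates are arbitrary, the initial state is Poisson or purely monomeric, $c_1(0)>0$, and
\begin{equation}\label{flux}
\sum_kk^2c_k(0)+\int_0^T\sum_kka_kc_k(t)\diff t<\infty.
\end{equation}
\end{enumerate}
Thus both classical well-posedness regimes are covered, with no additional moment. Theorem~\ref{fclt} also contains the theorem of~\cite{Sun}.

We then show that the hypotheses are sharp. In the first situation the second moment cannot be replaced by a lower one, even when $a_k=1$ and $1\le b_k\le k$, whatever deterministic centering is used. It yields convergence in $L_2(w)$ for all rates with $a_k=O(k)$ if and only if $w_k\log k=O(k^2)$. In the third situation, a bounded second moment on $[0,T]$ is necessary for all rates, and it is also sufficient when $\min(a_k,b_{k+1})=O(k)$. We do not know whether it is sufficient without this last condition.

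\subsection*{Literature}
The closest earlier work is~\cite{Sun}, and we know of no extension of it to unbounded aggregation rates. Hingant and Yvinec~\cite{HY} proved the law of large numbers under~\eqref{LM}, for deterministic initial states converging in the mass norm. Our second result is the central limit theorem under exactly these hypotheses.

For finitely many reactions, see Kurtz~\cite{Kurtz}. Barbour and Luczak~\cite{BL} obtain Gaussian approximations, with error bounds, for countably many types. They need high moments, and a drift whose nonlinear part is locally Lipschitz in a weighted $\ell^1$ norm, which excludes unbounded $(a_k)$. Kolokoltsov~\cite{Kol} treats pure Smoluchowski coagulation for some unbounded kernels. Fluctuations of the stationary distribution are studied in~\cite{Sun2}.

Several ideas below are borrowed. Working with tail sums comes from~\cite{LM}, and our two coupling distances are particle versions of the norms in the uniqueness proofs of \cite{BCP,LM}. Polymers in a constant monomer bath are described as independent birth and death processes in~\cite{HY2}. Deriving mean field fluctuations from a change of measure goes back to Sznitman~\cite{Sz} and Shiga and Tanaka~\cite{ST}. Lemma~\ref{chain} is an inequality of the type studied by Pisier and Xu~\cite{PX}, and we prove it by Dudley's chaining method~\cite{Dudley}.

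\subsection*{Outline of the paper}
Section~\ref{model} states the assumptions and introduces the independent polymers. Section~\ref{limit} gives a meaning to~\eqref{sde} and proves a stability estimate for it. The central limit theorem is proved in Section~\ref{convergence}, and its optimality in Section~\ref{sharp}.

\section{The Stochastic Model}\label{model}
The horizon $T>0$ is fixed throughout.

\begin{defi}
As in~\cite{BCP}, a solution of (BD) on $[0,T]$ has non-negative continuous coordinates, satisfies (BD) coordinatewise, and is such that $\sup_t\sum kc_k(t)$ and $\int_0^T\sum_{k\ge2}(a_k+b_k)c_k\diff t$ are finite.
\end{defi}
For a solution, $\int_0^tJ_L\diff s\to0$ as $L\to\infty$. Summing the equations gives
\begin{equation}\label{tails}
\sum_{j>k}\big(c_j(t)-c_j(0)\big)=\int_0^tJ_k(c(s))\diff s,\qquad k\ge1,
\end{equation}
and hence the conservation of mass. Also $c_1'\ge-2c_1\sum a_kc_k$, so $c_1$ is bounded away from $0$ on $[0,T]$ if $c_1(0)>0$.

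\begin{defi}
A sequence $g$ is \emph{regular} if it is non-decreasing, $g_1>0$, and $g_{k+1}-g_k=O(g_k/k)$. We write $\ell^1(g)$ for the space with norm $\sum g_k|x_k|$. We fix a regular sequence $w$ with $w_1\ge1$, and denote by $L_2(w)$ the Hilbert space with norm $\|x\|_w=(\sum w_kx_k^2)^{1/2}$.
\end{defi}
Sums, products and square roots of regular sequences are regular. A regular $g$ satisfies $g_j\le(j/k)^qg_k$ for some $q$ and all $j\ge k$.

\begin{assumption}
One of the following four cases holds. Each case specifies a moment weight $r$.
\begin{itemize}
\item[(A)] $a_k=O(k)$, and $r_k=k^2+w_k\log(k+1)$.
\item[(B)] Condition~\eqref{LM} holds, and $r_k=k+w_k\log(k+1)$. If $c_1(0)=0$, the term $k$ is replaced by $k\sqrt{w_k}$.
\item[(C)] The rates are bounded, and $r_k=k+w_k$.
\end{itemize}
In these three cases $c^N(0)$ and $\E X^N(0)/N$ converge to $c(0)$ in $\ell^1(r)$, and $W^N(0)$ converges in distribution to some $W(0)$ in a space $\mathcal E$. Here $\mathcal E=\ell^1(k+\sqrt{w_k})$ in cases (A) and (B), and $\mathcal E=\ell^1\cap L_2(w)$ in case (C).
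\begin{itemize}
\item[(D)] The rates are arbitrary, $w_k\log k=O(k^2)$, and $r_k=k^2$. Moreover $c^N=c$ is a solution on $[0,T]$ satisfying \eqref{flux} and $c_1(0)>0$. The initial state is the \emph{Poisson state}: $X_1^N(0)=\lfloor Nc_1(0)\rfloor$, and the $X^N_k(0)$, $k\ge2$, are independent Poisson variables with means $Nc_k(0)$.
\end{itemize}
\end{assumption}
For $c(0)=e_1$ the Poisson state consists of $N$ monomers. In case (D) we have $\sum w_kc_k(0)<\infty$, so $W^N(0)$ converges in distribution in $L_2(w)$ to a centered Gaussian vector $W(0)$. Its coordinates are independent, with variance $c_k(0)$ for $k\ge2$, and $W_1(0)=0$.

The assumptions of~\cite{Sun} fall under case (C), with $c^N=c$. The weights used there are non-decreasing with $w_{2k}=O(w_k)$, so they are equivalent to their Ces\`aro means, which are regular. They also satisfy $\sum1/w_k<\infty$, whence $k=O(w_k)$ and $\mathcal E=L_2(w)$. Assumptions (b) and (c) of~\cite{Sun} then give the convergence of $\E X^N(0)/N$ in $\ell^1(w)$.

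\medskip
\paragraph{\bf Some Notations.}
We set $b_1=0$, $\alpha_k=a_k\ind{k\ge2}$ and $\hat a_k=(1+\ind{k=1})a_k$. We write $g(k)$ or $g_k$ indifferently, $\nabla F(k)=F(k+1)-F(k)$, and $\langle x,F\rangle=\sum_{k\ge2}x_kF(k)$. The $p$-variation of a path $x$ on $[0,T]$ is
\[
|x|_p=\sup_{t_0<\dots<t_n}\Big(\sum_i\|x(t_{i+1})-x(t_i)\|^p\Big)^{1/p}.
\]
Constants $C$ may change from line to line. They do not depend on $N$, on the cluster size, or on the truncation level $L$ used below.

\subsection*{The free process}
The \emph{free process} $\bar X^N$ has the same initial state and fragmentation rates as $X^N$. Its transition $x\to x+\nu_k$ has rate $a_kc_1^N(t)x_k$ for $k\ge2$, and rate $Na_1c_1^N(t)^2$ for $k=1$. Its first coordinate does not affect the rates and may become negative.

The polymers of $\bar X^N$ evolve independently. The size $\xi_t$ of one of them jumps from $k$ to $k+1$ at rate $\alpha_kc_1^N(t)$ and to $k-1$ at rate $b_k$. The absorbing state $1$ means that the polymer is absent. Let $P_k$, with expectation $E_k$, be the law of this chain started from $k$. Let $P^{(s)}$ be the law of a path which equals $1$ before time $s$ and is started from $2$ at time $s$. For a non-negative summable sequence $\mu$, define the finite measure
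\[
\Pi^N_\mu=\sum_{k\ge2}\mu_kP_k+\int_0^Ta_1c_1^N(s)^2P^{(s)}\diff s.
\]
We write $\Pi^N$ when $\mu=\E X^N(0)/N$. The polymers born after time $0$ form a Poisson point process of paths. In case (D) all the polymers together form a Poisson point process with intensity $N\Pi^N$, and $\Pi^N$ does not depend on $N$.

Let $\xi^*=\sup_{t\le T}\xi_t$, and let $n_k$ be the number of jumps of $\xi$ between $k$ and $k+1$, in either direction. A birth counts in $n_1$.

\begin{lemma}\label{repr}
Let the rates be arbitrary, let $c^N$ be any solution, and put $\Pi=\Pi^N_{c^N(0)}$. Then $\Pi$-almost every path has finitely many jumps, and
\[
\Pi(\xi_t=k)=c^N_k(t)\quad(k\ge2),\qquad \Pi(n_k)=\int_0^T\Gamma_k(c^N(t))\diff t\quad(k\ge1).
\]
\end{lemma}
\begin{proof}
We omit $N$. Let $\tilde c_k(t)=\Pi(\xi_t=k)$, the chain being killed if it explodes. For the chain killed above a level $L$, these quantities solve a finite linear system with non-negative off-diagonal coefficients, of which $(c_2,\dots,c_L)$ is a supersolution. Letting $L\to\infty$ gives $\tilde c_k\le c_k$. The integral of the number of jumps is therefore at most $\int_0^T\sum\Gamma_k(c)\diff t<\infty$, and there is no explosion. Counting births and absorptions, and using \eqref{tails} with $k=1$, we obtain
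\[
0\le\sum_{k\ge2}(c_k-\tilde c_k)(t)=-\int_0^tb_2(c_2-\tilde c_2)\diff s\le0.
\]
So $\tilde c_k=c_k$, and the formula for $\Pi(n_k)$ follows.
\end{proof}

In cases (A)--(C) we have $a_k=O(k)$, and $c_1^N$ is uniformly bounded. Let $\hat\xi$ be $\xi_0$ plus the number of upward jumps. It is dominated by the value at time $T$ of a Yule process, so $E_k\hat\xi^q\le C_qk^q$ for every $q\ge1$. Hence, for every regular $g$,
\begin{equation}\label{yule}
\xi^*\le\hat\xi,\qquad\sum_jn_j\le2\hat\xi,\qquad E_k\,g(\hat\xi)\le Cg_k.
\end{equation}
The bounds for $k=2$ also hold under each $P^{(s)}$.

\begin{lemma}\label{moments}
Let $\iota=1$ in cases (A) and (D), and $\iota=0$ in cases (B) and (C). There is a regular sequence $\theta$, tending to infinity, such that
\begin{equation}\label{mom}
\sup_N\Pi^N\Big(\theta(\xi^*)r(\xi^*)+\sum_k\theta_kk^\iota n_k\Big)<\infty.
\end{equation}
Moreover $\sup_{N,t}\sum\theta_kr_kc^N_k(t)<\infty$, and $c_k^N\to c_k$ uniformly on $[0,T]$ for each $k$.
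\end{lemma}
\begin{proof}
We use de la Vall\'ee-Poussin's construction. Given a compact subset of $\ell^1$, choose $L_1=1$ and $L_{n+1}\ge2L_n$ so that its elements have tails of norm at most $2^{-n}$ beyond $L_n$, for $n\ge2$. Set $\theta(L_n)=n$ and interpolate linearly. Then $\theta$ is regular and the subset is bounded in $\ell^1(\theta)$.

In cases (A)--(C) we can thus choose $\theta$ so that $\E X^N(0)/N$ and $c^N(0)$ are bounded in $\ell^1(\theta r)$. Since $k^{1+\iota}\le r_k$, relation~\eqref{yule} gives \eqref{mom}, both for $\Pi^N$ and for $\Pi^N_{c^N(0)}$. By Lemma~\ref{repr} the bound on $c^N$ follows, and $\int_0^T\sum_{k>L}\Gamma_k(c^N)\diff t\to0$ uniformly in $N$. So each coordinate of $(c^N)$ is equicontinuous, and every limit point solves (BD). It equals $c$ by the uniqueness results quoted in the introduction.

In case (D), relation~\eqref{tails} gives $\Pi^N(n_k)\le2\int_0^Ta_kc_1c_k\diff t+\sum_{j>k}c_j(0)$. Also $(\xi^*)^2\le\xi_0^2+\sum(2k+1)n_k$. By \eqref{flux}, the sequence $k^2\Pi^N(\xi^*=k)+k\Pi^N(n_k)$ is summable, and we apply the construction to it.
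\end{proof}

\section{SDE in Hilbert space}\label{limit}
The drift of \eqref{sde} is unbounded, so we read the equation coordinatewise. It is useful to treat the monomer fluctuation in the drift as an external input $u$. Let $B_k(t)=\int_0^t\sqrt{\Gamma_k(c(s))}\diff\beta_k(s)$, with $(\beta_k)$ independent of $W(0)$, and let
\[
\rho_{L,k}=\Big(1-\frac{k+1/2}{L}\Big)_+,\qquad L,k\ge1.
\]

\begin{defi}\label{defsol}
Let $u$ be a measurable real process with bounded paths, and $W$ a continuous $L_2(w)$-valued process. Put
\begin{equation}\label{Phi}
\Phi_k(t)=B_k(t)+\int_0^t\big(\alpha_kc_1W_k-b_{k+1}W_{k+1}+\hat a_kc_ku\big)\diff s,\qquad k\ge1.
\end{equation}
We call $W$ a \emph{solution with input $u$} if $W_k=W_k(0)+\Phi_{k-1}-\Phi_k$ for $k\ge2$ and if, as $L\to\infty$,
\begin{equation}\label{bc}
\Phi_L\to0,\qquad \Phi_1+\sum_k\rho_{L,k}\Phi_k\to W_1(0)-W_1,
\end{equation}
uniformly on $[0,T]$, in probability. It is a \emph{solution of \eqref{sde}} if this holds with $u=W_1$. A solution is \emph{strong} if it is adapted to the completed filtration of $W(0)$ and $(\beta_k)$.
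\end{defi}
For $u=W_1$ the integrand in \eqref{Phi} is $DJ_k(c)\cdot W$. Condition~\eqref{bc} says that the series in the first coordinate of~\eqref{sde} has terms tending to $0$ and is summed in a Ces\`aro sense. In the setting of~\cite{Sun} this series converges absolutely and uniformly, so the solution constructed there is a solution in our sense.

\begin{prop}\label{stab}
There is a deterministic function $\kappa\in L^1(0,T)$ with the following property. If $W$ and $\tilde W$ are solutions with inputs $u$ and $\tilde u$, for the same $W(0)$ and $B$, then almost surely
\[
\Big(\sum_k|W_k(t)-\tilde W_k(t)|\Big)^2\le\int_0^t\kappa(s)\big(u(s)-\tilde u(s)\big)^2\diff s,\qquad t\le T.
\]
In particular, pathwise uniqueness holds for~\eqref{sde}.
\end{prop}
\begin{proof}
Let $\varphi=\Phi-\tilde\Phi$ and $v=u-\tilde u$. We take $L$ along a subsequence for which \eqref{bc} holds almost surely for both solutions, and argue pathwise. Since $0\le\rho_{L,k}\le1$, we have $\sum|W_k-\tilde W_k|\le4\sum|\varphi_k|$. Moreover $\varphi_k(0)=0$ and
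\[
\varphi_k'=\alpha_kc_1(\varphi_{k-1}-\varphi_k)+b_{k+1}(\varphi_{k+1}-\varphi_k)+\hat a_kc_kv.
\]
Hence, almost everywhere,
\begin{equation}\label{kato}
|\varphi_k|'\le\alpha_kc_1(|\varphi_{k-1}|-|\varphi_k|)+b_{k+1}(|\varphi_{k+1}|-|\varphi_k|)+\hat a_kc_k|v|.
\end{equation}

Fix $t$ and $n<L$. Consider the chain $\xi$ driven by $c_1$, with the jump from $L$ to $L+1$ suppressed. For $s\le t$ and $j\le L$ let $\psi_s(j)=E\big((\xi_t-1)\wedge n\mid\xi_s=j\big)$. Put $\gamma_j(s)=\nabla\psi_s(j)$ for $1\le j<L$, and $\gamma_0=\gamma_L=0$. The backward equation is $\partial_s\psi_s(j)=-\alpha_jc_1\gamma_j+b_j\gamma_{j-1}$. For $1\le j<L$ it gives
\begin{equation}\label{gamma}
-\gamma_j'=c_1(\alpha_{j+1}\gamma_{j+1}-\alpha_j\gamma_j)+b_j\gamma_{j-1}-b_{j+1}\gamma_j,\qquad\gamma_j(t)=\ind{j\le n}.
\end{equation}
The off-diagonal coefficients are non-negative, so $\gamma\ge0$. From \eqref{kato} and \eqref{gamma},
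\[
\frac{\diff}{\diff s}\sum_{j<L}\gamma_j|\varphi_j|\le b_L\gamma_{L-1}|\varphi_L|+|v|\sum_{j<L}\hat a_jc_j\gamma_j.
\]
Now $\int_0^tb_L\gamma_{L-1}\diff s=\psi_t(L)-\psi_0(L)\le n$, however large $b_L$ is. Therefore
\begin{equation}\label{dual}
\sum_{j\le n}|\varphi_j(t)|\le n\sup_{s\le T}|\varphi_L(s)|+\int_0^t|v|\sum_{j<L}\hat a_jc_j\gamma_j\diff s.
\end{equation}

We bound the integral uniformly in $n$ and $L$. In case (A), the Yule bound gives $\gamma_j\le\psi_s(j+1)\le Cj$, so the inner sum is at most $C\sum j^2c_j(s)\le C$. In cases (B) and (C), condition~\eqref{LM} makes $e^{C(t-s)}$ a supersolution of~\eqref{gamma}, so the inner sum is at most $C\sum jc_j(s)\le C$.

In case (D), relation~\eqref{tails}, the backward equation and $\psi_s(1)=0$ give
\[
\frac{\diff}{\diff s}\sum_jc_j(s)\psi_s(j\wedge L)^2=\sum_{j<L}\Gamma_j(c)\gamma_j^2+2\psi_s(L)b_L\gamma_{L-1}\sum_{j>L}c_j.
\]
Thus $\int_0^t\sum_{j<L}a_jc_1c_j\gamma_j^2\diff s\le\sum j^2c_j(t)\le C$. By the Cauchy-Schwarz inequality, the square of the integral in \eqref{dual} is at most
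\[
C\int_0^tv^2\,\frac1{c_1}\sum_ja_jc_j\diff s,
\]
and $c_1^{-1}\sum a_jc_j$ is integrable.

In all cases we let $L\to\infty$ and then $n\to\infty$ in \eqref{dual}. Uniqueness follows from Gronwall's lemma.
\end{proof}

Existence will be a consequence of the convergence proof.

\section{Convergence of the Fluctuation Processes}\label{convergence}
A \emph{switched process} starts from $X^N(0)$, follows the rates \eqref{rates} up to a stopping time $\sigma^N\le T$, and follows the free rates afterwards. The choices $\sigma^N=0$ and $\sigma^N=T$ give $\bar X^N$ and $X^N$. For any switched process we define $W^N$ by~\eqref{Wn}.

To measure the contribution of large polymers, define for integers $L\ge1$
\[
f_L(k)=\int_1^k\min(1,y/L)\diff y,\qquad h_L(k)=\ind{k>L},\qquad v_L(k)=\ind{k>L}e_k.
\]
The function $F_L=(f_L,h_L,v_L)$ takes values in $\R^2\times L_2(w)$, vanishes at $1$, and satisfies
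\begin{equation}\label{FL}
\|F_L(k)\|\le C(k+\sqrt{w_k})\min(1,k/L),\qquad\|\nabla F_L(k)\|\le C\sqrt{w_k}\min(1,k/L).
\end{equation}
Let $\Theta^N_L=\sup_{t\le T}\|\langle W^N(t)-W^N(0),F_L\rangle\|$. The property we need is
\begin{equation}\tag{T}
(\Theta_1^N)_N\text{ is tight, and }\lim_{L\to\infty}\limsup_{N\to\infty}\P(\Theta^N_L>\eps)=0\text{ for all }\eps>0.
\end{equation}
We prove (T) first for the free process, then for a process switched when $|W_1^N|$ becomes large. Proposition~\ref{stab} will show that this switch is unlikely to occur.

\begin{lemma}\label{chain}
Let $x_1,\dots,x_n$ be c\`adl\`ag paths in a Hilbert space with $x_i(0)=0$, and let $(\epsilon_i)$ be independent uniform signs. There is an absolute constant $C$ such that, for every integer $p\ge2$,
\[
\E\sup_{t\le T}\Big\|\sum_i\epsilon_ix_i(t)\Big\|^2\le Cp\sum_i|x_i|_p^2.
\]
\end{lemma}
\begin{proof}
Write $S=\sum\epsilon_ix_i$ and $V_i=|x_i|_p$. We may assume that all $V_i$ are positive and that $\sum V_i^2=1$. Let $V_i(t)$ be the $p$-variation on $[0,t]$, and $\omega(t)=\sum V_i^{2-p}V_i(t)^p$. This function is non-decreasing from $0$ to $1$. For $s\le t$ we have $\|x_i(t)-x_i(s)\|^p\le V_i(t)^p-V_i(s)^p$, so Jensen's inequality with weights $V_i^2$ gives
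\[
\sum_i\|x_i(t)-x_i(s)\|^2\le(\omega(t)-\omega(s))^{2/p}.
\]
By the Khintchine-Kahane inequality, $S(t)-S(s)$ has $L^q$ norm at most $\sqrt q\,(\omega(t)-\omega(s))^{1/p}$ for $q\ge2$.

It suffices to take the supremum over a finite set of times containing $0$. Let $\pi_0(t)=0$. For $m\ge1$ let $\pi_m(t)$ be the first time $s$ of the set with $\lfloor2^{mp}\omega(s)\rfloor=\lfloor2^{mp}\omega(t)\rfloor$. There are at most $2^{mp}+1$ pairs $(\pi_{m-1}(t),\pi_m(t))$, and $\omega$ increases by at most $2^{-(m-1)p}$ across each of them. Taking $q=mp$, we see that $\max_t\|S(\pi_m(t))-S(\pi_{m-1}(t))\|$ has $L^2$ norm at most $6\sqrt{mp}\,2^{-m}$. Since $S(\pi_m(t))=S(t)$ for large $m$, summing over $m$ proves the lemma.
\end{proof}

The next lemma is the reason why finite mass suffices under~\eqref{LM}.

\begin{lemma}\label{contract}
In cases (B) and (C), let $\xi$ and $\xi'$ be independent with law $P_k$. Then $\E|f_L(\xi)-f_L(\xi')|_3^2\le Ck$.
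\end{lemma}
\begin{proof}
Let $\Delta=\xi-\xi'$. By~\eqref{LM}, the increments in $j$ of the drift $\alpha_jc^N_1(t)-b_j$ are bounded above by a constant $K$. Hence $\diff\Delta=(K-\lambda)\Delta\diff t+\diff M$, where $\lambda\ge0$ has bounded paths, $M$ is a martingale, and $[M]_T\le2(\hat\xi+\hat\xi')$. With $\tilde M_t=\int_0^te^{-Ks}\diff M_s$, solving this equation gives
\[
e^{-Kt}\Delta_t=\tilde M_t-\int_0^t\lambda_se^{-\int_s^t\lambda}\tilde M_s\diff s.
\]
Fix the paths of $\lambda$ and $\tilde M$. The last integral is the mean of $\tilde M_{\pi(t)}$, where $\pi(t)$ is the last point before $t$ of an auxiliary Poisson process with intensity $\lambda$, or $0$ if there is none. As $\pi$ is non-decreasing, $|\tilde M\circ\pi|_3\le|\tilde M|_3$. By convexity, $|\Delta|_3\le C|\tilde M|_3$. L\'epingle's inequality~\cite{Lep} states that $\E|\tilde M|_3^4\le C\E[\tilde M]_T^2$ for any c\`adl\`ag martingale. With \eqref{yule} it yields $\E|\Delta|_3^4\le Ck^2$.

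Next, $f_L(\xi)-f_L(\xi')=\Delta\vartheta$, where
\[
\vartheta_t=\int_0^1\min\Big(1,\frac{y\xi_t+(1-y)\xi'_t}{L}\Big)\diff y\in[0,1].
\]
Let $U_t$ be the sum of the upward jumps of $\vartheta$ up to time $t$. These jumps are at most $1$. Since $a_j\le Cj$, the compensator of $U$ has density at most
\[
C\int_0^1\frac{y\xi_t+(1-y)\xi'_t}{L}\ind{y\xi_t+(1-y)\xi'_t<L}\diff y\le C.
\]
So $\E e^{U_T}\le C$. Finally $|\Delta\vartheta|_3\le|\Delta|_3(1+|\vartheta|_1)\le2|\Delta|_3(1+U_T)$, and the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{prop}\label{free}
The free processes satisfy (T).
\end{prop}
\begin{proof}
For a Hilbert-valued $F$ with $F(1)=0$, let $S^N_F(t)$ be $N^{-1/2}\langle\bar X^N(t)-\bar X^N(0),F\rangle$ minus its mean. In cases (A)--(C) the mean is conditional on $X^N(0)$. By Lemma~\ref{repr},
\[
\langle W^N(t)-W^N(0),F_L\rangle=S^N_{F_L}(t)+I^N_L(t),
\]
where $I_L^N=0$ in case (D), and otherwise
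\[
I^N_L(t)=\sum_{k\ge2}W^N_k(0)\big(E_kF_L(\xi_t)-F_L(k)\big).
\]

By Jensen's inequality, we can bound $S_F^N$ by subtracting an independent copy instead of the mean. For a Poisson point process of paths, this difference is a sum with independent signs over a Poisson point process of twice the intensity. For given initial polymers, it is a sum of independent symmetric terms $F(\xi)-F(\xi')$. Lemma~\ref{chain}, applied conditionally on the paths, therefore gives
\begin{equation}\label{max}
\E\sup_t\|S_F^N(t)\|^2\le Cp\,\Pi^N\big(|F(\xi)|_p^2\big).
\end{equation}
In cases (A)--(C), the contribution $E_k|F(\xi)|^2_p$ of an initial polymer to the right side may be replaced by $\E|F(\xi)-F(\xi')|_p^2$.

For each component of $F_L$, we show that the left side of \eqref{max} is bounded and tends to $0$ as $L\to\infty$, uniformly in $N$.

\emph{The component $h_L$.} We have $|h_L(\xi)|_2^2=n_L$, and $\Pi^N(n_L)\le C/\theta_L$ by~\eqref{mom}.

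\emph{The component $f_L$.} Since $(x-y)^2\le|x^2-y^2|$ for $x,y\ge0$,
\[
|f_L(\xi)|_2^2\le\sum_jn_j\nabla(f_L^2)(j)\le C\sum_jj\min(1,j/L)\,n_j.
\]
In cases (A) and (D) we conclude by \eqref{mom}. In cases (B) and (C), this inequality and \eqref{yule} give $E_k|f_L(\xi)|_3^2\le Ck^3/L$. Using also Lemma~\ref{contract}, with $p=3$ we get the bound
\[
\frac CL+C\sum_k\frac{\E X^N_k(0)}N\,k\min(1,k^2/L).
\]
It tends to $0$ uniformly in $N$, because $\E X^N(0)/N$ converges in $\ell^1(k)$.

\emph{The component $v_L$.} A path going from $j$ to $k\ne j$ jumps between $j\vee k$ and $(j\vee k)-1$, so $|v_L(\xi)|_2^2\le2\sum_{j\ge L}w_{j+1}n_j$. In case (C) the rates are bounded, so the $\Pi^N$-integral of this sum is at most $C\Pi^N(w(\xi^*)\ind{\xi^*\ge L})\le C/\theta_L$.

In the other cases, split $\{k>L\}$ into the blocks
\[
\mathcal I_m=\{k>L:2^m\le r_k<2^{m+1}\},\qquad m\ge1.
\]
Since $r$ grows polynomially and $w_k\log(k+1)\le Cr_k$, we have $w_k\le C2^m/m$ on $\mathcal I_m$. Let $F(k)=\ind{k\in\mathcal I_m}e_k$, and let $\eta_m$ be the number of jumps of $\xi$ with an endpoint in $\mathcal I_m$. With $p=2m$,
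\[
p\,|F(\xi)|_p^2\le C2^m\eta_m^{1/m}\le C\big(2^m\ind{\eta_m>0}+\eta_m\big),
\]
as one sees by distinguishing $\eta_m\le2^m$ from $\eta_m>2^m$. The blocks are orthogonal in $L_2(w)$. Summing \eqref{max} over them gives
\[
\E\sup_t\|S^N_{v_L}(t)\|_w^2\le C\,\Pi^N\Big(r(\xi^*)\ind{\xi^*>L}+\sum_{j\ge L}n_j\Big)\le\frac C{\theta_L}.
\]

\emph{The term $I_L^N$.} Write $x=W^N(0)$. In cases (A) and (B), relations \eqref{yule} and \eqref{FL} give
\[
\sup_t\|I^N_L(t)\|\le C\sum_k|x_k|(k+\sqrt{w_k})\min(1,k/L).
\]
In case (C) the rates are bounded, so the first two components of $E_kF_L(\xi_t)-F_L(k)$ are at most $C\min(1,k/L)$ in absolute value. Also $P_k(\xi_t=j)\le\zeta_{j-k}$, where $\zeta_n=C^{|n|}/|n|!$. Convolution with $\zeta$ is bounded on $L_2(w)$, since $w_k\le w_{k+1}\le Cw_k$. Thus
\[
\sup_t\|I^N_L(t)\|\le C\sum_k|x_k|\min(1,k/L)+2\Big(\sum_{j>L}w_j(\zeta*|x|)_j^2\Big)^{1/2}.
\]
Both right sides are seminorms of $x$ which are bounded by $C\|x\|_{\mathcal E}$ and tend to $0$ pointwise. They therefore tend to $0$ uniformly on compact subsets of $\mathcal E$. As $(W^N(0))$ is tight in $\mathcal E$, property (T) follows.
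\end{proof}

\begin{prop}\label{switch}
For every $R>0$ there are switched processes which satisfy (T) and
\begin{equation}\label{noswitch}
\lim_{N\to\infty}\P\Big(\sigma^N<T,\ \sup_{t\le T}|W_1^N(t)|<R\Big)=0.
\end{equation}
\end{prop}
\begin{proof}
\emph{First case: $c_1(0)>0$.} For large $N$ we have $c_1^N\ge\delta>0$ on $[0,T]$. Let $\Q$ be the law of the free process and $X$ the canonical process. Put
\[
\Lambda^N(t)=\frac1N\int_0^t\sum_{k\ge2}a_kX_k\diff s,\qquad\Lambda_0=1+\int_0^T\sum_{k\ge2}a_kc_k\diff s.
\]
By Proposition~\ref{free}, each $X_k/N$ converges uniformly to $c_k$ in $\Q$-probability. The terms $k>L$ of $\Lambda^N(T)$ have mean at most $\delta^{-1}\sum_{k>L}\Pi^N(n_k)\le C/\theta_L$. Hence $\Q(\Lambda^N(T)\ge\Lambda_0)\to0$. Define
\[
\sigma^N=T\wedge\inf\{t:|W_1^N(t)|\ge R\text{ or }\Lambda^N(t)\ge\Lambda_0\}.
\]

Let $\lambda_k(t)$ be the free intensity of the transition $+\nu_k$. Let $\chi_k(t)$ be the ratio of the intensity \eqref{rates} to $\lambda_k(t)$ for $0<t\le\sigma^N$, and $1$ afterwards. Up to $\sigma^N$ it equals $X_1(t-)/(Nc_1^N(t))$ for $k\ge2$, and $X_1(t-)(X_1(t-)-1)/(Nc_1^N(t))^2$ for $k=1$. So $|\chi_k-1|\le C_R/\sqrt N$. Also $\int_0^{\sigma^N}\sum\lambda_k\diff t\le CN$, and therefore
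\[
\int_0^T\sum_k(\chi_k-1)^2\lambda_k\diff t\le C_R.
\]
Let $Z$ be the Dol\'eans exponential associated with the factors $\chi_k$, and $\tilde Z$ the one associated with the factors $\chi_k^2$. Both are non-negative local martingales, and
\[
Z_t^2=\tilde Z_t\exp\Big(\int_0^t\sum_k(\chi_k-1)^2\lambda_k\diff s\Big).
\]
Hence $Z$ is a martingale bounded in $L^2(\Q)$. By Girsanov's theorem for point processes~\cite{Jacod}, the measure $\P=Z_T\cdot\Q$ is the law of the process switched at $\sigma^N$, and
\begin{equation}\label{contig}
\P(A)\le C_R\,\Q(A)^{1/2}\quad\text{for every event }A.
\end{equation}
This transfers (T) from the free process. It also gives $\P(\Lambda^N(T)\ge\Lambda_0)\to0$, which implies \eqref{noswitch}.

\smallskip
\emph{Second case: $c_1(0)=0$.} We are then in one of the cases (A)--(C), and we use a coupling. Take $\sigma^N=T\wedge\inf\{t:|W^N_1(t)|\ge R\}$, so that \eqref{noswitch} is trivial. In the switched process a polymer of size $k$ grows at rate $a_kz(t)$ and dimers are born at rate $Na_1y(t)$, where $z$ and $y$ are predictable and
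\[
|z-c_1^N|+|y-(c_1^N)^2|\le C_R/\sqrt N.
\]

We follow pairs $(j,k)$, where $j$ is the size of a polymer in the switched process and $k$ its size in the free process. Initially $j=k$ in every pair. When $j=k$, the two sizes jump together at the smaller of their two rates, and one of them jumps alone at the remaining rate. When $j\ne k$, they jump separately. Births are coupled in the same way, and an unmatched birth creates a pair $(2,1)$ or $(1,2)$. Define a distance $d$ on sizes by setting, for $j>k$,
\begin{align*}
d(j,k)&=g_j+g_k,& g_k&=\theta_k(k+\sqrt{w_k})&&\text{in case (A)},\\
d(j,k)&=g_k+\dots+g_{j-1},& g_k&=\theta_k\sqrt{w_k}&&\text{in cases (B) and (C)}.
\end{align*}
In each case $g$ is regular and $a_kg_k\le C\theta_kr_k$. By \eqref{FL},
\begin{equation}\label{lip}
\|F_L(j)-F_L(k)\|\le C\eps_Ld(j,k),\qquad\eps_L:=\sup_k\frac{\min(1,k/L)}{\theta_k}\longrightarrow0.
\end{equation}

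Suppose for a moment that both members of a pair use the same value $z$. Then the drift of $d(j,k)$ is at most $Cd(j,k)$. Indeed it vanishes when $j=k$. For $j>k$, in case (A) downward jumps do not increase $d$, and $\alpha_i\nabla g(i)\le Cg_i$. In cases (B) and (C) the drift is $\phi(j)-\phi(k)$ with $\phi(i)=z\alpha_ig_i-b_ig_{i-1}$, and by \eqref{LM}
\[
\nabla\phi(i)\le z(\alpha_{i+1}-\alpha_i)g_i+z\alpha_{i+1}\nabla g(i)+(b_i-b_{i+1})g_i\le Cg_i.
\]
In fact the free member, of size $k$, uses $c_1^N$ instead of $z$. By the triangle inequality, this changes the drift by at most $\alpha_k|z-c_1^N|\,d(k,k+1)$.

Let $H$ be $N^{-1/2}$ times the sum of $d$ over all pairs. Then $H(0)=0$ and, including the unmatched births, the drift of $H$ is at most
\[
CH+C_R\Big(1+\frac1N\sum_{k\ge2}a_kg_k\bar X^N_k\Big).
\]
The second term has bounded expectation by \eqref{mom}. Localization and Fatou's lemma, applied to $e^{-Ct}H(t)$, give $\E H(\tau)\le C_R$ for all stopping times $\tau\le T$. Thus $\P(\sup_tH>x)\le C_R/x$. By \eqref{lip}, the variables $\Theta_L^N$ of the two processes differ by at most $C\eps_L\sup_tH$, so (T) follows from Proposition~\ref{free}.
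\end{proof}

\begin{prop}\label{ident}
If a sequence of switched processes satisfies (T), then $(W^N,\sigma^N)$ is tight in $D([0,T],L_2(w))\times[0,T]$. Every limit point $(W,\sigma)$ can be realized, together with a process $B$ as in Section~\ref{limit}, so that $W$ is a solution with input $W_1\mathbf 1_{[0,\sigma]}$.
\end{prop}
\begin{proof}
Let $\Phi^N_k(t)=\langle W^N(t)-W^N(0),h_k\rangle$. For $k\ge2$ we have $W^N_k=W_k^N(0)+\Phi^N_{k-1}-\Phi_k^N$. Since $f_1(k)=k-1$ and $f_1-f_L=\sum_k\rho_{L,k}h_k$, the conservation of mass gives
\begin{equation}\label{first}
W_1^N(0)-W_1^N(t)=\Phi_1^N(t)+\sum_k\rho_{L,k}\Phi_k^N(t)+\langle W^N(t)-W^N(0),f_L\rangle.
\end{equation}
Taking $L=1$ and using (T), we see that $\sup_t\|W^N(t)\|_w$ is tight. In particular, the $k$th coordinate of the switched process, divided by $N$, converges uniformly to $c_k$ in probability.

By \eqref{tails}, $\sqrt N\Phi^N_k(t)$ is the net number of transitions $+\nu_k$ minus $N\int_0^tJ_k(c^N)\diff s$. Expanding the rates around $c^N$ and using Lemma~\ref{moments}, we get for each fixed $k$
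\[
\Phi_k^N(t)=B_k^N(t)+\int_0^t\big(\alpha_kc_1W_k^N-b_{k+1}W^N_{k+1}+\hat a_kc_kW_1^N\ind{s\le\sigma^N}\big)\diff s+o(1),
\]
where the error tends to $0$ uniformly in probability. The $B_k^N$ are orthogonal local martingales with jumps of size $N^{-1/2}$. Their predictable brackets are continuous and converge in probability to $\int_0^t\Gamma_k(c)\diff s$. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, any finite family of them converges to the corresponding family of the $B_k$. The same holds after weighting the probability by a bounded positive continuous function of $W^N(0)$. Hence $(W^N(0),B^N)$ converges to $(W(0),B)$, with $B$ independent of $W(0)$.

It follows that each $\Phi_k^N$ is tight with continuous limit points. By \eqref{first}, $W^N-W^N(0)$ is within uniform distance $\Theta_L^N$ of a fixed linear function of $(\Phi_1^N,\dots,\Phi^N_L)$. So (T) implies that $W^N$ is tight with continuous limit points. Along a subsequence where all these processes and $\sigma^N$ converge jointly, we obtain \eqref{Phi} and the equations for $k\ge2$. Finally, both $|\Phi^N_L|$ and the last term of \eqref{first} are bounded by $\Theta^N_L$. So \eqref{bc} follows from (T) and the portmanteau theorem.
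\end{proof}

\begin{theorem}[Functional Central Limit Theorem]\label{fclt}
In each of the cases {\normalfont(A)--(D)}, the SDE~\eqref{sde} has a unique solution $W$, and this solution is strong. The process $W^N$ defined by \eqref{rates} and \eqref{Wn} converges in distribution to $W$ in $D([0,T],L_2(w))$. If $W(0)$ is Gaussian or deterministic, then $W$ is a Gaussian process.
\end{theorem}
\begin{proof}
By Propositions \ref{free} and~\ref{ident}, the free process has a limit point $G$, which is a solution with input $0$. Fix $R$, and let $(W^R,\sigma)$ be any limit point of the processes of Proposition~\ref{switch}. We realize $G$ and $(W^R,\sigma)$ with the same $(W(0),B)$, by taking them conditionally independent given this pair. Proposition~\ref{stab} gives
\[
W_1^R(t)^2\le2G_1(t)^2+2\int_0^t\kappa(s)W_1^R(s)^2\diff s.
\]
By Gronwall's lemma, $\sup_t|W_1^R|\le C\sup_t|G_1|$, where $C$ does not depend on $R$. With \eqref{noswitch} and the portmanteau theorem, we deduce that
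\[
\limsup_{N\to\infty}\P(\sigma^N<T)\le\P\Big(C\sup_t|G_1(t)|\ge R\Big).
\]
The right side tends to $0$ as $R\to\infty$. The total variation distance between the laws of $X^N$ and of the switched process is at most $\P(\sigma^N<T)$. Therefore $X^N$ itself satisfies (T).

We now apply Proposition~\ref{ident} with $\sigma^N=T$. The sequence $(W^N)$ is tight, and its limit points solve~\eqref{sde}. We conclude by the argument of Yamada and Watanabe. Any two solutions, made conditionally independent given $(W(0),B)$, coincide by Proposition~\ref{stab}. Hence the law of the solution is unique, and the solution is a measurable function of $(W(0),B)$. The same argument on each interval $[0,t]$ shows that it is adapted.

Suppose that $W(0)$ is centered Gaussian, and let $W^{(1)},\dots,W^{(n)}$ be independent copies of $W$. By linearity, $n^{-1/2}\sum W^{(i)}$ solves \eqref{sde} with data of the same law, so it has the law of $W$. Every finite linear combination of the $W_k(t)$ is thus strictly $2$-stable, that is, centered Gaussian. If $W(0)$ is not centered, apply this to $(W^{(1)}-W^{(2)})/\sqrt2$ and use Cram\'er's decomposition theorem.
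\end{proof}

\section{Optimality of the Assumptions}\label{sharp}
We first show that $k^2$ cannot be replaced in case (A) by any weight which is $o(k^2)$.

\begin{prop}\label{second}
Let $a_k=1$ for all $k$. Let $b_k=1$ if $k$ is a power of $2$, and $b_k=k$ otherwise. Let $c(0)$ have mass $1$ and be supported by $\{1,2,4,\dots\}$, with $c_1(0)>0$ and $\sum k^2c_k(0)=\infty$. Let $X^N(0)$ have mass $N$, with $X^N_k(0)=\lfloor Nc_k(0)\rfloor$ for $k\ge2$. Then, for every $T>0$ and all deterministic continuous functions $z^N$,
\[
\sup_{t\le T}\frac{|X_1^N(t)-Nz^N(t)|}{\sqrt N}\longrightarrow\infty\quad\text{in probability}.
\]
\end{prop}
\begin{proof}
We may assume that $T\le\delta:=c_1(0)/4$. Aggregations occur at total rate at most $N$, and each uses at most two monomers. So $X_1^N/N$ stays in $[\delta,1]$ with probability tending to $1$, and we may assume that $z^N$ takes its values in $[\delta,1]$.

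Let $A^N$ be the event that the supremum is less than $R$. Let $\Q$ be the law of the free process with $z^N$ in place of $c_1^N$. The change of measure leading to \eqref{contig} applies with $\Lambda_0=1$, because $\Lambda^N\le T$ as long as $X_1\ge0$. It gives $\P(A^N)\le C_R\Q(A^N)^{1/2}$.

Consider a free polymer whose initial size $k$ is a large power of $2$. Its upward jumps occur only at points of a Poisson process of rate $1$, which has no point in $[0,T]$ with probability $e^{-T}$. Given this, the polymer stays at $k$ with probability $e^{-T}$. It leaves $k$ before time $T/2$ with probability $1-e^{-T/2}$. Its next $\lfloor kT/16\rfloor$ downward steps have rates at least $k/2$, so they take less than $T/2$ with probability at least $3/4$. Hence the variance of $\xi_T\ind{\xi_T\ge2}$ is at least $\eps k^2$ for $k\ge k_0$, where $\eps>0$ and $k_0$ depend only on $T$.

Under $\Q$, the initial polymers with sizes in $[k_0,K]$ contribute to $X_1(T)$ a sum of independent terms with bounded third moments, which is independent of the rest. The Berry-Esseen theorem gives
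\[
\limsup_{N\to\infty}\Q(A^N)\le CR\Big(\sum_{k_0\le k\le K}k^2c_k(0)\Big)^{-1/2},
\]
and we let $K\to\infty$.
\end{proof}

The logarithm in cases (A) and (D) is also needed.

\begin{prop}
Suppose that $w_k\log k/k^2$ is unbounded. There are rates with $a_k,b_k\le k$ and a stationary solution $c$, satisfying \eqref{flux} and $\sum w_kc_k<\infty$, for which $\sup_{t\le T}\|W^N(t)\|_w\to\infty$ in probability. This holds for the Poisson state, and also for $X^N_k(0)=Nc^N_k(0)=\lfloor Nc_k\rfloor$.
\end{prop}
\begin{proof}
Since $w$ is regular, $nw_{2^n}/(4^n+w_{2^n})$ is unbounded. Choose $m_n\ge0$ such that $\sum(4^n+w_{2^n})m_n<\infty$ and $nw_{2^n}m_n$ is unbounded. For $k=2^n$ with $n\ge2$, set $a_k=b_{k+1}=k$ and $c_k=c_{k+1}=m_n$. Set $c_1=1$, and let all other rates and concentrations vanish. Then $c$ is stationary, and Theorem~\ref{fclt} applies to both initial states with the constant weight.

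For $k=2^n$, the limit $Y=W_{k+1}-W_k$ satisfies
\[
\diff Y=-2kY\diff t+2km_nW_1\diff t+\sqrt{8km_n}\diff\beta_k.
\]
The term in $W_1$ contributes at most $m_n\sup_t|W_1|$ to $|Y|$. Hence $Y(t)=\sqrt{2m_n}\,(U_n(2kt)+V_n(t))$, where $U_n$ is a standard stationary Ornstein-Uhlenbeck process and the sequence $\sup_t|V_n(t)|$ is tight. The maximum of such a process on $[0,S]$, divided by $\sqrt{2\log S}$, tends to $1$ in probability. So $w_k\sup_tY(t)^2\to\infty$ in probability along a subsequence of $n$. Since $w_k(W^N_{k+1}-W^N_k)^2\le2\|W^N\|_w^2$ for every $k$, the result follows.
\end{proof}

For Poisson states, and in particular for the purely monomeric state, we obtain an exact criterion.

\begin{theorem}
Let the rates be arbitrary. Let $c^N=c$ be a solution on $[0,T]$ with $c_1(0)>0$ and $\sum k^2c_k(0)<\infty$, and let $X^N(0)$ be the Poisson state. If
\begin{equation}\label{M2}
\sup_{t\le T}\sum_kk^2c_k(t)<\infty
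\end{equation}
fails, then $\sup_{t\le T}|W_1^N(t)|\to\infty$ in probability. If $\min(a_k,b_{k+1})=O(k)$ and $w_k\log k=O(k^2)$, then $W^N$ converges in distribution in $D([0,T],L_2(w))$ if and only if \eqref{M2} holds.
\end{theorem}
\begin{proof}
By Lemma~\ref{repr}, the free polymers form a Poisson point process with intensity $N\Pi$, where $\Pi$ does not depend on $N$. The law of large numbers gives $\Q(\Lambda^N(T)\ge\Lambda_0)\to0$, and the proof of \eqref{contig} applies without change. For the first assertion it is thus enough to show that $\Q(\sup_t|W^N_1|<R)\to0$ for each $R$.

Under $\Q$, the variable $X_1(t)-X_1(0)$ is the sum over the polymers of $\zeta_t=\xi_0\ind{\xi_0\ge2}-\xi_t\ind{\xi_t\ge2}$. The paths with $\xi^*\le K$ are independent of the others. Their contribution, centered and divided by $\sqrt N$, is asymptotically Gaussian with variance $V=\Pi(\zeta_t^2\ind{\xi^*\le K})$. Hence $\limsup_N\Q(|W_1^N(t)|<R)\le R/\sqrt V$. If \eqref{M2} fails, $V$ can be made arbitrarily large by the choice of $t$ and $K$, because
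\[
\Pi(\zeta_t^2)\ge\frac12\sum_{k\ge2}k^2c_k(t)-\sum_{k\ge2}k^2c_k(0).
\]

Suppose now that \eqref{M2} holds and that $\min(a_k,b_{k+1})\le Ck$. Then
\[
\int_0^Ta_kc_1c_k\diff t\le\sum_{j>k}c_j(T)+Ck\int_0^T(c_k+c_{k+1})\diff t.
\]
This is immediate if $a_k\le Ck$, and follows from \eqref{tails} if $b_{k+1}\le Ck$. We multiply by $k$ and sum. As $c_1$ is bounded below, we obtain \eqref{flux}, and case (D) of Theorem~\ref{fclt} applies.
\end{proof}

\end{document}
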